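\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Span}{span}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\numberwithin{equation}{section}

\title[Non Ricci-flat Einstein almost pseudo-K\"ahler nilmanifolds]
{Non Ricci-flat counterexamples to the\\ indefinite Goldberg conjecture}
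\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C50, 53C25, 53C15, 53D05, 22E25.}
\keywords{Einstein pseudo-Riemannian metrics, Goldberg conjecture, almost K\"ahler structures, K-contact structures, nilmanifolds.}

\begin{document}

\begin{abstract}
We show that the pseudo-Riemannian version of the Goldberg conjecture fails for Einstein metrics of nonzero scalar curvature. To this end, we give two explicit compact nilmanifolds, of dimensions 12 and 14, with a symplectic form and a compatible non Ricci-flat Einstein metric whose almost complex structure is not integrable. Compact examples follow in every signature $(2p,2q)$ with $\min(p,q)\geq 2$ and $\max(p,q)\geq 4$. As an application, we obtain a compact K-contact Einstein manifold of signature $(9,6)$ which is not Sasakian. Hence the theorem of Boyer and Galicki does not extend to indefinite metrics.
\end{abstract}

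\maketitle

\section{Introduction}\label{sec:intro}

An \emph{almost pseudo-K\"ahler structure} on a manifold $M$ consists of a pseudo-Riemannian metric $g$ and an almost complex structure $J$ such that
\begin{equation}\label{def:aK}
g(J\cdot,J\cdot)=g,\qquad d\omega=0,\quad\text{where }\ \omega=g(J\cdot,\cdot).
\end{equation}
It is \emph{pseudo-K\"ahler} if $J$ is integrable. The signature of $g$ has the form $(2p,2q)$, where the first entry counts the positive directions.

Goldberg \cite{Go} conjectured that $J$ is integrable whenever $M$ is compact and $g$ is positive definite and Einstein. Sekigawa \cite{Se} proved this when the scalar curvature is nonnegative, and the case of negative scalar curvature is still open (see \cite{Fo} for a recent account). The odd-dimensional counterpart of the conjecture is a theorem of Boyer and Galicki \cite{BG}: a compact Riemannian K-contact Einstein manifold is Sasakian.

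For indefinite metrics, the statement is known to fail when the scalar curvature is zero. Matsushita, Haze and Law \cite{MHL} found a Ricci-flat counterexample of neutral signature on the 8-torus, and there are flat ones on the 4-torus \cite{DDG}. Conti and Rossi \cite{CR0} disproved the para-K\"ahler analogue, again with a Ricci-flat metric. To our knowledge, all the compact counterexamples in the literature are Ricci-flat. Thus they leave open the following question.
\begin{center}
\emph{Is a compact almost pseudo-K\"ahler Einstein manifold\\ with nonzero scalar curvature necessarily pseudo-K\"ahler?}
\end{center}
They also say nothing about the indefinite version of the Boyer--Galicki theorem, because the transverse metric of a K-contact Einstein manifold is never Ricci-flat.

In this paper we answer the question in the negative. In Theorem \ref{th:14} we construct a 3-step nilpotent Lie algebra of dimension 14, with a rational form, carrying a non-integrable almost pseudo-K\"ahler structure of signature $(8,6)$ such that $\Ric(g)=\frac12 g$.

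Our setting comes from the work of Fern\'andez, Freibert and S\'anchez \cite{FFS}. Conti and Rossi \cite{CR1} had proved that a nilpotent Lie algebra with a non Ricci-flat Einstein pseudo-metric has only traceless derivations, and had given the first example, in dimension 8. The 7-dimensional example of \cite{FFS} was found by working with an orthogonal frame which is not a nice basis. The Ricci tensor is then not diagonal for combinatorial reasons, so one first makes its off-diagonal part vanish and only afterwards deals with the diagonal. Our computation is similar, with orthogonal subspaces in place of frame vectors, and we keep a symplectic form fixed throughout. The off-diagonal equations become orthogonality relations between a few matrices, and the diagonal ones prescribe the squares of these matrices.

In section \ref{sec:12} we lower both the dimension and the index. We solve all but two of the Einstein equations on a 12-dimensional nilpotent Lie algebra, and we correct the last two by means of self-adjoint derivations with imaginary eigenvalues. This gives a locally homogeneous example of signature $(8,4)$ on a compact nilmanifold (Theorem \ref{th:12}). Taking products, we reach every signature $(2p,2q)$ with $\min(p,q)\geq2$ and $\max(p,q)\geq4$ (Theorem \ref{th:signatures}). We do not decide the question for $\min(p,q)=1$, nor for the signatures $(4,4)$, $(4,6)$, $(6,4)$ and $(6,6)$, and our results have no bearing on the Riemannian conjecture.

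Finally, a multiple of the symplectic form of the 14-dimensional example is rational. We use this to construct a compact 15-dimensional K-contact Einstein nilmanifold which is not Sasakian (Theorem \ref{th:contact}).

\section{The 14-dimensional nilpotent Lie algebra $\frg$}\label{sec:14}

In this section we construct our first example. By a \emph{pseudo-metric} on a vector space we mean a nondegenerate symmetric bilinear form, and we write $K^*$ for the adjoint of an endomorphism $K$. We start by recalling the formula for the Ricci tensor, which holds in any signature.

\begin{proposition}[{see \cite[7.38]{Be} and \cite{CR1}}]\label{pro:ricci}
Let $\frh$ be a unimodular Lie algebra with a pseudo-metric $g$. Then, for $u,v\in\frh$,
\begin{equation}\label{eq:ricci}
2\,\Ric(g)(u,v)=g(du^\flat,dv^\flat)-\tr\big((\ad u)^*\ad v\big)-\tr(\ad u\,\ad v).
\end{equation}
\end{proposition}

Here $du^\flat(a,b)=-g(u,[a,b])$. The product of two 2-forms is $g(\alpha,\beta)=\sum_{i<j}\epsilon_i\epsilon_j\,\alpha(e_i,e_j)\beta(e_i,e_j)$, where $\{e_i\}$ is an orthonormal frame and $\epsilon_i=g(e_i,e_i)$. The last term of \eqref{eq:ricci} vanishes if $u$ lies in a nilpotent ideal.

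We will also use Malcev's theorem \cite{Ma}. A \emph{rational form} of a real Lie algebra is the $\Q$-span of a basis with rational structure constants. If a nilpotent Lie algebra has a rational form $\frh_\Q$, then the corresponding simply connected Lie group has a cocompact lattice contained in $\exp\frh_\Q$.

Let $U$ be a real vector space with a pseudo-metric $\la\cdot,\cdot\ra$. Let $U'$ be a second copy of $U$, and denote by $a'\in U'$ the copy of $a\in U$. On $U\oplus U'$ we define
\begin{equation}\label{def:gJ}
g(a,b)=g(a',b')=\la a,b\ra,\qquad g(a,b')=0,\qquad Ja=a',\qquad Ja'=-a.
\end{equation}
Then $J$ is $g$-orthogonal, $\omega(a,b')=\la a,b\ra$, and $\omega$ vanishes on $U$ and on $U'$. Given a Lie bracket on $U\oplus U'$, the form $\omega$ is closed if and only if
\begin{equation}\label{eq:closed}
\omega([u_1,u_2],u_3)+\omega([u_2,u_3],u_1)+\omega([u_3,u_1],u_2)=0
\end{equation}
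for all $u_1,u_2,u_3$. Note that this condition is linear in the bracket.

Our brackets are assembled from pieces of the following kind, which are simple cases of the Lagrangian extensions studied in \cite{BC}.

\begin{definition}\label{def:block}
Let $Y,Z\subset U$ be mutually orthogonal nondegenerate subspaces, and let $K\colon Y\to\End(Z)$ be a linear map. Put $A_a=\frac12(K_a-K_a^*)$, and let $\{e_i\}$ be an orthonormal frame of $Y$. The \emph{block} $(Y,Z,K)$ is the 2-step nilpotent Lie bracket on $U\oplus U'$ given by
\begin{equation}\label{eq:block}
[a,p]=(K_ap)',\qquad [p,q]=-2\sum_i\epsilon_i\la A_{e_i}p,q\ra\,e_i',
\end{equation}
for $a\in Y$ and $p,q\in Z$, with $[Y,Y]=0$ and with the $g$-orthogonal complement of $Y\oplus Z$ central.
\end{definition}

\begin{lemma}\label{lem:block}
Every block $(Y,Z,K)$ satisfies \eqref{eq:closed}. The only components of $R=2\,\Ric(g)$ which can be nonzero are
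\begin{align*}
R(a,b)&=-\tr(K_a^*K_b), & R(p,q)&=-\sum_i\epsilon_i\big\la(K_{e_i}^*K_{e_i}+4A_{e_i}^*A_{e_i})p,q\big\ra,\\
R(a',b')&=2\tr(A_a^*A_b), & R(p',q')&=\sum_i\epsilon_i\big\la K_{e_i}K_{e_i}^*p,q\big\ra,
\end{align*}
where $a,b\in Y$ and $p,q\in Z$.
\end{lemma}

\begin{proof}
Only triples of the form $(a,p,q)$ can give nonzero terms in \eqref{eq:closed}. For these, the left-hand side is
\[
-\la K_ap,q\ra+2\la A_ap,q\ra+\la K_aq,p\ra=0 .
\]
The subspace $U'$ is central and contains all the brackets. So, by \eqref{eq:ricci}, $R(U,U')=0$, only the first term of \eqref{eq:ricci} contributes on $U'$, and only the second one contributes on $U$. The nonzero components of the differentials are
\[
d(a')^\flat(p,q)=2\la A_ap,q\ra,\qquad d(p')^\flat(a,q)=-\la K_a^*p,q\ra,
\]
and this gives $R$ on $U'$. On the other hand, $\ad a$ maps $Z$ to $Z'$ by $K_a$. The map $\ad p$ has two components, $Y\to Z'$ and $Z\to Y'$, whose squared norms are $\sum\epsilon_i\la K_{e_i}p,K_{e_i}p\ra$ and $4\sum\epsilon_i\la A_{e_i}p,A_{e_i}p\ra$. This gives $R$ on $U$.
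\end{proof}

We now fix the data of the example. Let $U$ be the orthogonal sum
\[
U=\R w\oplus V\oplus W,
\]
where $\la w,w\ra=1$, the plane $V$ has an orthogonal basis $\{x,y\}$ with $\la x,x\ra=-1$ and $\la y,y\ra=1$, and $W=\R^2\otimes\R^2$ has the pseudo-metric
\[
\la p_1\otimes p_2,q_1\otimes q_2\ra=\det(p_1,q_1)\det(p_2,q_2)
\]
of signature $(2,2)$. So $U$ has signature $(4,3)$.

On $V$ we consider the endomorphisms $E$ and $S$ defined by
\begin{equation}\label{def:ES}
Ex=\sqrt5\,y,\qquad Ey=\sqrt5\,x,\qquad Sx=\sqrt{\tfrac{21}{2}}\;y,\qquad Sy=-\sqrt{\tfrac{21}{2}}\;x .
\end{equation}
They satisfy
\begin{equation}\label{eq:ES}
E^*=-E,\qquad E^2=5,\qquad S^*=S,\qquad S^2=-\tfrac{21}2,\qquad \tr S=0.
\end{equation}
Next, take the matrices
\[
m_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
m_2=\begin{pmatrix}0&-370\\1&0\end{pmatrix},\quad
m_3=\begin{pmatrix}0&17\\1&0\end{pmatrix},\quad
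m_4=\begin{pmatrix}0&-\frac75\\1&0\end{pmatrix},
\]
and define endomorphisms of $W$ by
\begin{equation}\label{def:ABP}
A_x=\frac{m_2\otimes1}{2\sqrt{370}},\qquad A_y=\frac{m_1\otimes 1}{2},\qquad B=1\otimes m_3,\qquad P=\frac{m_1m_2\otimes m_4}{\sqrt{74}}.
\end{equation}
We extend $v\mapsto A_v$ linearly to $V$. If $m$ is a traceless matrix, then $m\otimes1$ and $1\otimes m$ are skew-adjoint. Therefore $A_v$ and $B$ are skew-adjoint and commute, while $A_vB$ and $P$ are self-adjoint. Since $m_1$ and $m_2$ anticommute, we have
\begin{equation}\label{eq:ABP}
A_v^2=\tfrac14\la v,v\ra,\qquad B^2=17,\qquad P^2=-7,\qquad \tr(PA_v)=\tr(PA_vB)=0.
\end{equation}

Let $\frg$ be the space $U\oplus U'$ with the sum of the following three brackets:
\begin{enumerate}
\item[(I)] the block $(\R w,V,K)$ with $K_w=\sqrt{37/2}+E$;
\item[(II)] the block $(\R w\oplus V,W,K)$ with $K_w=P$ and $K_v=A_v+A_vB$, for $v\in V$;
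\item[(III)] the bracket whose only nonzero component is $[w',v]=(Sv)'$, for $v\in V$.
\end{enumerate}
Since $P$ is self-adjoint, the nonzero components of the adjoint maps are as follows, for $v\in V$ and $p\in W$.
\begin{equation}\label{table:ad}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
 & \text{(I)} & \text{(II)} & \text{(III)}\\ \hline
\ad w & V\to V' & W\to W' & \\
\ad w' & & & V\to V'\\
\ad v & \R w\to V',\ \ V\to\R w' & W\to W' & \R w'\to V'\\
\ad p & & \R w\oplus V\to W',\ \ W\to V' &
\end{array}
\end{equation}

\begin{lemma}\label{lem:rational}
The algebra $\frg$ is a 3-step nilpotent Lie algebra on which $\omega$ is closed. It has a rational form $\frg_\Q$ on which $\omega$ takes values in $s\Q$, where $s=\sqrt{21/10}$.
\end{lemma}

\begin{proof}
All the brackets lie in $U'$, and $V'\oplus W'$ is central. By \eqref{table:ad}, the vector $w'$ is produced only by $[V,V]$, and it acts only on $V$. Hence $[[u_1,u_2],u_3]$ is central and depends only on the $V$-components of $u_1,u_2,u_3$. Its cyclic sum is an alternating trilinear map on the plane $V$, so it vanishes. Thus $\frg$ is a 3-step nilpotent Lie algebra.

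The brackets (I) and (II) satisfy \eqref{eq:closed} by Lemma \ref{lem:block}. For (III), the only triples to consider are $(w',v_1,v_2)$ with $v_1,v_2\in V$, and they give $-\la Sv_1,v_2\ra+\la Sv_2,v_1\ra=0$.

Put $\hat w=\sqrt{74}\,w$ and $\hat x=\sqrt{370}\,x$, and let $U_\Q$ be the $\Q$-span of $\hat w$, $\hat x$, $y$ and $\Q^2\otimes\Q^2$. The pseudo-metric is rational on $U_\Q$. In the block (I) we have
\[
K_{\hat w}\,\hat x=37\,\hat x+370\,y,\qquad K_{\hat w}\,y=\hat x+37\,y,
\]
and in the block (II) the maps $K_{\hat w}$, $K_{\hat x}$, $K_y$ are rational by \eqref{def:ABP}. The vector $\sum\epsilon_i\la A_{e_i}p,q\ra e_i$ in \eqref{eq:block} is the metric dual of the linear form $a\mapsto\la A_ap,q\ra$, so it is rational when $p$ and $q$ are. Therefore $[U_\Q,U_\Q]\subset U'_\Q$. Finally,
\[
[\hat w',\hat x]=370\,s\,y',\qquad [\hat w',y]=-s\,\hat x'.
\]
Since $s^2$ is rational, $\frg_\Q=s\,U_\Q\oplus U'_\Q$ has the required properties.
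\end{proof}

\begin{theorem}\label{th:14}
The pair $(g,J)$ given by \eqref{def:gJ} is an almost pseudo-K\"ahler structure of signature $(8,6)$ on $\frg$ such that
\[
\Ric(g)=\tfrac12\,g
\]
and $J$ is not integrable. It induces a structure with the same properties on a compact 14-dimensional nilmanifold.
\end{theorem}

\begin{proof}
The Killing form of $\frg$ is zero, and the first two terms of \eqref{eq:ricci} are quadratic in the bracket. Firstly, we show that they have no cross terms between (I), (II) and (III).

Identify 2-forms with bivectors by means of $g$. The forms $du^\flat$ coming from (I) lie in $w\wedge V+\Lambda^2V$, those coming from (II) lie in $(\R w\oplus V)\wedge W+\Lambda^2W$, and those coming from (III) lie in $w'\wedge V$. These three spaces are mutually orthogonal. As for the adjoint maps, the only type of component that occurs in two different columns of \eqref{table:ad} is $V\to V'$. The corresponding cross term is
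\[
\tr\big((\ad w)^*\ad w'\big)=\tr\big((\sqrt{37/2}-E)\,S\big).
\]
It vanishes because $S$ is traceless and self-adjoint and $E$ is skew-adjoint.

So $2\,\Ric(g)$ is the sum of the contributions of the three brackets. For (I), equations \eqref{eq:ES} give $K_w^*K_w=K_wK_w^*=\frac{27}2$ and $E^*E=-5$. For (II), equations \eqref{eq:ABP} give $K_w^*K_w=K_wK_w^*=-7$ and
\[
K_v^*K_v=K_vK_v^*=A_v^2(B^2-1)=4\la v,v\ra,\qquad A_v^*A_v=-\tfrac14\la v,v\ra,
\]
together with $\tr(K_w^*K_v)=0$. For (III), formula \eqref{eq:ricci} gives $-\tr S^2$ on $\R w'$, the form $-\la S^2\cdot,\cdot\ra$ on $V$, and the form $\la S^2\cdot,\cdot\ra$ on $V'$.

By Lemma \ref{lem:block}, the subspaces $\R w$, $V$, $W$, $\R w'$, $V'$, $W'$ are then mutually orthogonal for each contribution. On each of them, the contribution is the following multiple of $g$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccc}
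 & \R w & V & W & \R w' & V' & W'\\ \hline
\text{(I)} & -27 & -\frac{27}{2}+20 & 0 & -20 & \frac{27}{2} & 0\\
\text{(II)} & 28 & -16 & 7-8+2 & 0 & -2 & -7+8\\
\text{(III)} & 0 & \frac{21}{2} & 0 & 21 & -\frac{21}{2} & 0
\end{array}
\]
Every column adds up to $1$. Hence $2\,\Ric(g)=g$.

The Nijenhuis tensor of $J$ is
\[
N_J(u_1,u_2)=[Ju_1,Ju_2]-J[Ju_1,u_2]-J[u_1,Ju_2]+J^2[u_1,u_2].
\]
Since $W'$ is central, $N_J(p,q)=-[p,q]$ for $p,q\in W$. This is not identically zero, because $A_y\neq0$. So $J$ is not integrable.

By Lemma \ref{lem:rational}, $\omega$ is closed and the simply connected group $G$ of $\frg$ has a cocompact lattice $\Gamma$. The left-invariant structure defined by $(g,J)$ descends to $\Gamma\backslash G$.
\end{proof}

\begin{remark}\label{rem:para}
A change of signs gives a non Ricci-flat counterexample to the para-K\"ahler Goldberg conjecture considered in \cite{CR0}. Replace \eqref{def:gJ} by
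\[
g(a,b)=-g(a',b')=\la a,b\ra,\qquad g(a,b')=0,\qquad Ja=a',\qquad Ja'=a,
\]
so that $J^2=1$, $g(J\cdot,J\cdot)=-g$ and $g(J\cdot,\cdot)=-\omega$. Replace $S$ by the traceless self-adjoint map with $Sx=\sqrt{21/2}\,x$ and $Sy=-\sqrt{21/2}\,y$. Lemma \ref{lem:rational} holds with the same proof, now with $s=\sqrt{777}$.

Each component of (I) and (II) involves exactly one primed vector, so the first two rows of the last table change sign. The bracket (III) involves two primed vectors, and its row changes sign because $S^2$ does. Thus $\Ric(g)=-\frac12g$, while $N_J(p,q)=[p,q]$ is again not identically zero.
\end{remark}

\section{The 12-dimensional solvable Lie algebra $\frs$}\label{sec:12}

In this section we construct an example of signature $(8,4)$, and we deduce the existence result stated in the introduction. The Lie algebra is obtained by twisting a nilpotent one with a torus of automorphisms. For skew-adjoint derivations this is the modification of Gordon and Wilson \cite{GW}, and it does not change the curvature. We use instead self-adjoint derivations which generate a compact group, something that can only happen in indefinite signature.

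We keep the notation \eqref{def:gJ}, but now $U$ is the orthogonal sum $Y\oplus W$. Here $Y$ is a positive definite plane with orthonormal basis $\{w,y\}$, and $W=\C^2$ has the pseudo-metric
\[
\la z,\zeta\ra=\mathrm{Re}\,(z_1\zeta_1+z_2\zeta_2)
\]
of signature $(2,2)$. Multiplication by $i$ and complex conjugation are self-adjoint and anticommute. Therefore, the maps
\begin{equation}\label{def:K12}
K_wz=\sqrt{\tfrac32}\;\bar z,\qquad K_yz=\tfrac{i}{\sqrt2}\,\bar z
\end{equation}
are self-adjoint and skew-adjoint, respectively, with $K_w^2=\frac32$ and $K_y^2=\frac12$.

Let $\frn$ be the space $U\oplus U'$ with the sum of the block $(Y,W,K)$ and the bracket
\begin{equation}\label{def:filiform}
[w,y]=\sqrt6\,w',\qquad [w',y]=\sqrt5\,y'.
\end{equation}
In particular, for $z,\zeta\in W$,
\begin{equation}\label{eq:zz}
[z,\zeta]=\sqrt2\;\mathrm{Im}\,(\bar z_1\zeta_1+\bar z_2\zeta_2)\;y'.
\end{equation}

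\begin{lemma}\label{lem:n}
The algebra $\frn$ is a nilpotent Lie algebra on which $\omega$ is closed, and
\begin{equation}\label{eq:ricn}
2\,\Ric_\frn(g)=g-13\,w^\flat\otimes w^\flat-10\,y^\flat\otimes y^\flat .
\end{equation}
\end{lemma}

\begin{proof}
All the brackets lie in $U'$, and $\R y'\oplus W'$ is central. The vector $w'$ is produced only by $[Y,Y]$ and acts only on the plane $Y$. So the Jacobi identity and nilpotency follow as in Lemma \ref{lem:rational}. The block satisfies \eqref{eq:closed}. The two brackets \eqref{def:filiform} contribute to $d\omega$ multiples of $w^\flat\wedge y^\flat\wedge w^\flat$ and $(w')^\flat\wedge y^\flat\wedge y^\flat$, which are zero.

Every component of the block involves two vectors of $W\oplus W'$, and \eqref{def:filiform} involves none. So there are no cross terms in \eqref{eq:ricci}. Using Lemma \ref{lem:block} and $\tr(K_w^*K_y)=0$, we see that both contributions to $2\,\Ric_\frn(g)$ are diagonal, and are given by the following multiples of $g$.
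\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccc}
 & \R w & \R y & W & \R w' & \R y' & W'\\ \hline
(Y,W,K) & -6 & 2 & -\frac32+\frac52 & 0 & -4 & \frac32-\frac12\\
\eqref{def:filiform} & -6 & -6-5 & 0 & 6-5 & 5 & 0
\end{array}
\]
Adding the two rows, we obtain \eqref{eq:ricn}.
\end{proof}

For $j=1,2$, let $\Delta_j\in\End(\frn)$ act as multiplication by $i$ on the $j$-th coordinate of $W$, as multiplication by $-i$ on the $j$-th coordinate of $W'$, and as zero on the other coordinates and on $Y\oplus Y'$. The maps \eqref{def:K12} are antilinear and act coordinatewise, and \eqref{eq:zz} is invariant under rotations of each coordinate. Hence $\Delta_1$ and $\Delta_2$ are derivations of $\frn$. Moreover,
\begin{equation}\label{eq:Delta}
\begin{gathered}
\Delta_j^*=\Delta_j,\qquad \tr\Delta_j^2=-4,\qquad \Delta_1\Delta_2=\Delta_2\Delta_1=0,\\
\omega(\Delta_j\,\cdot,\cdot)+\omega(\cdot,\Delta_j\,\cdot)=0 .
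\end{gathered}
\end{equation}
For $u\in\frn$ we put
\[
\Delta(u)=\theta_1\,g(w,u)\,\Delta_1+\theta_2\,g(y,u)\,\Delta_2,\qquad \theta_1=\sqrt{\tfrac{13}8},\quad\theta_2=\sqrt{\tfrac{10}8},
\]
and we let $\frs$ be the space $U\oplus U'$ with the bracket
\begin{equation}\label{def:s}
[u_1,u_2]_\frs=[u_1,u_2]_\frn+\Delta(u_1)u_2-\Delta(u_2)u_1 .
\end{equation}
The map $\Delta$ vanishes on $[\frn,\frn]$ and on the images of $\Delta_1$ and $\Delta_2$. Thus its graph is a subalgebra of $\frn\rtimes\Span(\Delta_1,\Delta_2)$, and \eqref{def:s} is the bracket of this subalgebra. So $\frs$ is a solvable Lie algebra. It is unimodular because the $\Delta_j$ are traceless.

\begin{lemma}\label{lem:lattice}
The simply connected Lie group of $\frs$ has a cocompact lattice, and the quotient is diffeomorphic to a nilmanifold.
\end{lemma}

\begin{proof}
Let $N$ be the simply connected group of $\frn$, and let $T$ be the group of automorphisms of $N$ generated by $\Delta_1$ and $\Delta_2$. It is a torus, since $\exp(2\pi\Delta_j)=1$. The map $\Delta$ integrates to a $T$-invariant homomorphism $\chi\colon N\to T$. The group of $\frs$ is the graph of $\chi$ in $N\rtimes T$, that is, the manifold $N$ with the product $n_1*n_2=n_1\cdot\chi(n_1)(n_2)$. An element of $\ker\chi$ defines the same left translation for both products. Hence it suffices to find a cocompact lattice of $N$ contained in $\ker\chi$.

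Put $\hat w=2\pi w/\theta_1$ and $\hat y=2\pi y/\theta_2$. In $\frn$ we have
\[
[\hat w,z]=c\,\bar z{}',\qquad [\hat y,z]=c\,(\tau\bar z)',\qquad\text{with }\ c=\frac{2\pi}{\theta_1}\sqrt{\frac32},\quad \tau=i\sqrt{\frac{13}{30}} .
\]
The field $F=\Q(\tau)\subset\C$ is stable under conjugation, and the imaginary parts of its elements form the set $|\tau|\Q$. Choose $r>0$ such that $[[\hat w,\hat y],\hat y]=\sqrt2\,r^2|\tau|\,y'$. Then, by \eqref{eq:zz},
\[
\frn_\Q=\Span_\Q\big(\hat w,\ \hat y,\ [\hat w,\hat y],\ [[\hat w,\hat y],\hat y]\big)\oplus rF^2\oplus(c\,rF^2)'
\]
is a rational form of $\frn$. Let $\Gamma_0\subset\exp\frn_\Q$ be a cocompact lattice of $N$. Since $\Delta(\hat w)=2\pi\Delta_1$ and $\Delta(\hat y)=2\pi\Delta_2$, every element of $\chi(\Gamma_0)$ has finite order. As $\Gamma_0$ is finitely generated, the abelian group $\chi(\Gamma_0)$ is finite. So $\Gamma_0\cap\ker\chi$ is the required lattice.
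\end{proof}

\begin{theorem}\label{th:12}
The pair $(g,J)$ given by \eqref{def:gJ} is an almost pseudo-K\"ahler structure of signature $(8,4)$ on $\frs$ such that $\Ric(g)=\frac12g$ and $J$ is not integrable. It induces a structure with the same properties on a compact 12-dimensional nilmanifold.
\end{theorem}

\begin{proof}
For the bracket \eqref{def:s}, the terms of \eqref{eq:closed} which contain $\Delta(u_1)$ add up to
\[
\omega(\Delta(u_1)u_2,u_3)+\omega(u_2,\Delta(u_1)u_3).
\]
This is zero by \eqref{eq:Delta}, and the same holds for $\Delta(u_2)$ and $\Delta(u_3)$. Then Lemma \ref{lem:n} implies that $\omega$ is closed on $\frs$.

Let $Z=W\oplus W'$. For $a\in Y$, denote by $L_a$ and $D_a=L_a+\Delta(a)$ the restrictions to $Z$ of $\ad a$ in $\frn$ and in $\frs$, respectively. The two brackets differ only in their component $Y\times Z\to Z$. This component has no cross terms in \eqref{eq:ricci} with \eqref{def:filiform} or \eqref{eq:zz}. It contributes to $2\,\Ric_\frs(g)$ the operator
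\[
[D_w,D_w^*]+[D_y,D_y^*]\quad\text{on }Z,
\]
and the bilinear form
\[
(a,b)\longmapsto-\tr(D_a^*D_b)-\tr(D_aD_b)\quad\text{on }Y.
\]
The same holds for $\frn$, with $L$ in place of $D$.

Each $\Delta_j$ is a derivation vanishing on $Y$, so it commutes with $L_a$. Being self-adjoint, it also commutes with $L_a^*$. Hence $[D_a,D_a^*]=[L_a,L_a^*]$. Furthermore, $\tr(\Delta_jL_a)=\tr(\Delta_jL_a^*)=0$, because $L_a$ maps $W$ to $W'$ and kills $W'$, whereas $\Delta_j$ preserves both spaces. Consequently, by \eqref{eq:Delta},
\begin{align*}
2\,\Ric_\frs(g)&=2\,\Ric_\frn(g)-2\tr\big(\Delta(\cdot)\Delta(\cdot)\big)\\
&=2\,\Ric_\frn(g)+8\theta_1^2\,w^\flat\otimes w^\flat+8\theta_2^2\,y^\flat\otimes y^\flat ,
\end{align*}
which is equal to $g$ by \eqref{eq:ricn}.

Since $[W',Z]_\frs=0$, we have $N_J(z,\zeta)=-[z,\zeta]$ for $z,\zeta\in W$. By \eqref{eq:zz}, $J$ is not integrable. The last assertion follows from Lemma \ref{lem:lattice}.
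\end{proof}

\begin{remark}
The twist cannot be avoided on this nilmanifold. Indeed, $\frn$ has a derivation with eigenvalues $1,1,\frac32,2,3,\frac52$ on $\R w,\R y,W,\R w',\R y',W'$. Its trace is nonzero, so by \cite[Theorem 4.1]{CR1} every Einstein pseudo-metric on $\frn$ is Ricci-flat.
\end{remark}

\begin{theorem}\label{th:signatures}
Let $p,q$ be integers and let $\lambda$ be a real number. Suppose that either
\[
p\geq4,\quad q\geq2,\quad\lambda>0,\qquad\text{or}\qquad p\geq2,\quad q\geq4,\quad\lambda<0.
\]
Then there is a compact almost pseudo-K\"ahler manifold $(M,g,J)$ of signature $(2p,2q)$ such that $\Ric(g)=\lambda g$ and $J$ is not integrable.
\end{theorem}

\begin{proof}
Let $h_+$ be the metric of curvature $\frac12$ on $S^2$, and let $h_-$ be a metric of curvature $-\frac12$ on a closed oriented surface $\Sigma$ of genus 2. Both $(S^2,h_+)$ and $(\Sigma,-h_-)$ are pseudo-K\"ahler and Einstein with constant $\frac12$. Take the product of the manifold of Theorem \ref{th:12} with $p-4$ copies of the first surface and $q-2$ copies of the second one. It is almost pseudo-K\"ahler of signature $(2p,2q)$ and Einstein with constant $\frac12$, and its almost complex structure is not integrable.

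Multiplying the metric by a constant $t\neq0$ preserves \eqref{def:aK} and divides the Einstein constant by $t$. Positive values of $t$ give the first case. Negative values exchange $p$ and $q$, and give the second case.
\end{proof}

\section{A K-contact Einstein nilmanifold which is not Sasakian}\label{sec:contact}

Here we show that the theorem of Boyer and Galicki \cite{BG} fails for indefinite metrics. First we recall the definitions.

\begin{definition}
A \emph{contact pseudo-metric structure} with spacelike Reeb field consists of a pseudo-Riemannian metric $h$, a vector field $\xi$ with $h(\xi,\xi)=1$, and an endomorphism field $\phi$ such that, with $\eta=\xi^\flat$,
\[
\phi^2=-1+\eta\otimes\xi,\qquad h(\phi\,\cdot,\phi\,\cdot)=h-\eta\otimes\eta,\qquad d\eta=2\,h(\phi\,\cdot,\cdot).
\]
It is \emph{K-contact} if $\xi$ is a Killing field. It is \emph{Sasakian} if $N_\phi+d\eta\otimes\xi=0$, where $N_\phi$ is the Nijenhuis tensor of $\phi$.
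\end{definition}

We apply the construction of Boothby and Wang \cite{BW} to the example of section \ref{sec:14}, working at the level of Lie algebras.

\begin{theorem}\label{th:contact}
There is a compact 15-dimensional nilmanifold with a K-contact structure $(h,\xi,\phi)$ of signature $(9,6)$ which satisfies $\Ric(h)=14\,h$ and is not Sasakian.
\end{theorem}

\begin{proof}
Let $(\frg,g,J)$ be as in Theorem \ref{th:14}, and put $g_1=\frac1{32}g$ and $\omega_1=\frac1{32}\omega$. Then $\Ric(g_1)=16\,g_1$. Since $\omega_1$ is closed, we can define the central extension $\frk=\frg\oplus\R\xi$ by
\[
[u_1,u_2]_\frk=[u_1,u_2]_\frg-2\,\omega_1(u_1,u_2)\,\xi,\qquad u_1,u_2\in\frg.
\]
It is a nilpotent Lie algebra. By Lemma \ref{lem:rational}, $\frg_\Q\oplus\Q\,s\xi$ is a rational form of $\frk$, so the corresponding group has a cocompact lattice.

Let $h$ be the pseudo-metric which extends $g_1$ and for which $\xi$ is a unit spacelike vector orthogonal to $\frg$. Let $\phi=J$ on $\frg$ and $\phi\xi=0$. Then $d\eta=2\omega_1$, so $(h,\xi,\phi)$ is a contact pseudo-metric structure. It is K-contact because $\xi$ is central.

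Next, we apply \eqref{eq:ricci}. Since $\ad\xi=0$,
\[
2\,\Ric(h)(\xi,\xi)=4\,g_1(\omega_1,\omega_1)=28 .
\]
For $u\in\frg$, the form $du^\flat$ is the same in $\frk$ as in $\frg$, while $\ad u$ has the additional component $-2\,\omega_1(u,\cdot)\otimes\xi$. Thus, for $u_1,u_2\in\frg$,
\[
2\,\Ric(h)(u_1,u_2)=32\,g_1(u_1,u_2)-4\,g_1(Ju_1,Ju_2)=28\,h(u_1,u_2).
\]
The mixed term $2\,\Ric(h)(\xi,u)=2\,g_1(\omega_1,du^\flat)$ is a multiple of $g\big(u,\sum_i\epsilon_i[e_i,e_i']_\frg\big)$, where $\{e_i\}$ is an orthonormal frame of $U$ adapted to $\R w\oplus V\oplus W$. Each bracket $[e_i,e_i']_\frg$ is zero by \eqref{table:ad}. Hence $\Ric(h)=14\,h$.

Finally, for $p,q\in W$, the component in $\frg$ of $N_\phi(p,q)+d\eta(p,q)\xi$ is $N_J(p,q)$. We saw in Theorem \ref{th:14} that this is not identically zero. So the structure is not Sasakian.
\end{proof}

\end{document}
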